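\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Dom}{Dom}

\title{An elementary approach to the local time and the Tanaka formula
of a Volterra-type multifractional Gaussian process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given of the Tanaka formula of Boufoussi, Dozzi and Marty for a
Volterra-type multifractional Gaussian process, and of the joint H\"older continuity
of its local time. The local time is obtained from a one-line lower bound on the
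kernel and an elementary moment inequality. The formula then follows by
differentiating the mean absolute value of a normal variable. The Hurst function only
has to be Lipschitz for the formula, and Borel measurable for the local time.
\end{abstract}

\section{Introduction}

Multifractional Gaussian processes arise when the Hurst parameter in a representation
of fractional Brownian motion (fBm) is allowed to depend on time. The first examples
are due to Peltier and L\'evy V\'ehel \cite{PLV} and to Benassi, Jaffard and Roux
\cite{BJR}. Boufoussi, Dozzi and Marty \cite{BDM} started from the Volterra
representation of fBm and a Hurst function $h$ with values in $(1/2,1)$. They stated
two theorems for the resulting process $B_h$: a Tanaka formula with a divergence
integral (\cite{BDM}, Theorem~12), and the existence of a jointly H\"older continuous
local time (\cite{BDM}, Theorem~16). Their formula is derived from the It\^o formula
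of Al\`os, Mazet and Nualart \cite{AMN}, along the lines of the fBm case \cite{CNT}.
To hold at every level it needs the second theorem. That theorem comes from a
verification of local non-determinism and from a general result based on Berman's
Fourier method \cite{Ber}.

Our purpose is to prove both theorems directly. The kernel of $B_h$ dominates the
Riemann--Liouville kernel, and this bounds from below the variance of $B_h(u)$ given
the past of the driving Brownian motion. Conditional \emph{first} moments of the
smoothed occupation density are then read off from the Gaussian density. A single
integration by parts in time turns them into moments of all orders, and Kolmogorov's
criterion produces the local time with both H\"older exponents. Once the local time is
available as a square-integrable random variable at each level, the Tanaka formula
reduces to the ordinary chain rule. At no point do we need the joint law of the
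process at several times, or an estimate on its increments. This is why the hypotheses
on $h$ can be weakened.

Several ingredients have a history. Estimating local times through conditional first
moments is classical for Markov processes. Our Lemma~\ref{lem:moment} is a moment form
of Lemma~2.1 of Bass and Burdzy \cite{BB}, and Proposition~\ref{prop:approx} follows
their treatment of Brownian local times on curves. They compute a second moment and
then appeal, through stopping times, to an inequality of John--Nirenberg type (see
also L\^e \cite{Le}). Here that appeal is replaced by Jensen's and H\"older's
inequalities. For fBm, Butkovsky, L\^e and Mytnik \cite{BLM} obtained a short proof of
the regularity of the local time as a by-product of their stochastic sewing technique.
Conditioning on the past was used in \cite{BDG} to show that the moving average
multifractional Brownian motion has a square-integrable local time for any measurable
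Hurst function. Finally, testing against stochastic exponentials and applying the
chain rule is the $S$-transform method of Bender \cite{Ben}. Lebovits \cite{Leb} used
this transform to prove Tanaka formulas for a wide class of Gaussian processes, by way
of Hida distributions and an It\^o formula for generalized functionals. We keep only
the chain rule from that approach.

Thus the proof needs no Fourier analysis, sewing lemma, John--Nirenberg inequality,
distribution theory or It\^o formula, and no result of \cite{BDM}. We quote only the
variance of fBm, Kolmogorov's criterion, the Cameron--Martin formula and the basic
facts on Wiener chaos and the divergence operator.

Section~2 contains two estimates on the kernel. Section~3 recalls the divergence
integral and the way it is identified by exponentials. In Section~4 we prove the moment
inequality (Lemma~\ref{lem:moment}), the regularity of the local time
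(Theorem~\ref{th:local}) and the Tanaka formula (Theorem~\ref{th:tanaka}).

\section{The Volterra-type process and its kernel}

Fix $T>0$, numbers $1/2<a<b<1$ and a Borel function $h\colon[0,T]\to[a,b]$, and put
$H=\sup_{[0,T]}h$. Let $W$ be a Brownian motion on $[0,T]$ which generates the
underlying $\sigma$-field. We write $\E_r$ for the conditional expectation given the
completed $\sigma$-field $\mathcal F_r=\sigma(W(v),v\le r)$, and $\|\cdot\|_n$ for the
norm of $L^n(\Omega)$. The constants $c$, $C$ and $C_n$ are positive and depend only on
$a$, $b$, $h$, $T$ and, for $C_n$, on $n$.

For $\lambda\in(1/2,1)$ and $0<r<t$, let
\[
K_\lambda(t,r)=\int_r^t k_\lambda(y,r)\,\dd y,\qquad
k_\lambda(y,r)=(y/r)^{\lambda-1/2}(y-r)^{\lambda-3/2}.
\]
This is the Volterra kernel of fBm, and (\cite{N}, Section~5.1.3)
\begin{equation}\label{eq:fbm}
\int_0^tK_\lambda(t,r)^2\,\dd r=c_\lambda^{-2}t^{2\lambda},\qquad
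c_\lambda^{2}=\frac{\lambda(2\lambda-1)}{\beta(2-2\lambda,\lambda-1/2)},
\end{equation}
where $\beta$ is the beta function. The process of \cite{BDM} and its variance are
\[
B_h(t)=\int_0^tK(t,r)\,W(\dd r),\qquad K(t,r)=K_{h(t)}(t,r),\qquad
R(t)=c_{h(t)}^{-2}\,t^{2h(t)}.
\]
Since $B_h$ is adapted and $t\mapsto B_h(t)$ is a Borel map into $L^2(\Omega)$, it has a
progressively measurable version. We fix any such version. In the setting of
\cite{BDM} one may take the continuous one, but continuity will play no role.

The next lemma is all that we use about the kernel in the study of the local time.

\begin{lemma}\label{lem:lower}
For $0\le r<u\le T$,
\[
\sigma(r,u):=\Bigl(\int_r^uK(u,v)^2\,\dd v\Bigr)^{1/2}\ge c\,(u-r)^H .
\]
In particular, $\sqrt{R(u)}\ge c\,u^H$.
\end{lemma}

\begin{proof}
As $y/v\ge1$ for $y\ge v$, we have
$K_\lambda(u,v)\ge\int_v^u(y-v)^{\lambda-3/2}\,\dd y\ge2(u-v)^{\lambda-1/2}$. Hence
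$\sigma(r,u)^2\ge(u-r)^{2h(u)}\ge(1\vee T)^{-1}(u-r)^{2H}$.
\end{proof}

To integrate with respect to $B_h$ we also need an upper bound. The derivative of a
Lipschitz function is set equal to $0$ wherever it fails to exist.

\begin{lemma}\label{lem:upper}
Let $h$ be Lipschitz. Then $R$ is Lipschitz on $[0,T]$, and
$K(t,r)=\int_r^t\dot K(u,r)\,\dd u$ for a Borel function $\dot K$ such that
\[
\kappa(r):=\int_r^T|\dot K(u,r)|\,\dd u\quad\text{belongs to }L^2([0,T]).
\]
\end{lemma}

\begin{proof}
The first claim holds because $(t,\lambda)\mapsto c_\lambda^{-2}t^{2\lambda}$ is $C^1$
on $[0,T]\times[a,b]$. For the second, choose $1/2<a'<a$ and $b<b'<1$. With
$q=y(y-r)/r$ we have $k_\lambda=q^{\lambda-1/2}/(y-r)$ and
$\partial_\lambda k_\lambda=k_\lambda\log q$. Therefore
\[
k_\lambda+|\partial_\lambda k_\lambda|\le C(k_{a'}+k_{b'}),\qquad\lambda\in[a,b].
\]
It follows that $K(\cdot,r)$ tends to $0$ at $r$ and is locally Lipschitz on $(r,T]$,
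with almost everywhere derivative
\[
\dot K(u,r)=k_{h(u)}(u,r)
+h'(u)\int_r^u\partial_\lambda k_\lambda(y,r)\big|_{\lambda=h(u)}\,\dd y .
\]
The same bound gives $\kappa(r)\le C(K_{a'}(T,r)+K_{b'}(T,r))$, which is square
integrable by \eqref{eq:fbm}.
\end{proof}

\section{The divergence integral with respect to $B_h$}

In this section $h$ is Lipschitz, and $\langle\cdot,\cdot\rangle$ is the scalar product
of $L^2([0,T])$. Let $D$ be the Malliavin derivative with respect to $W$, with domain
$\mathbb D^{1,2}$, and let $\delta$ be its adjoint (\cite{N}, Chapter~1). Thus, for
$v\in L^2(\Omega\times[0,T])$ and $Z\in L^2(\Omega)$, the statement
``$v\in\Dom\delta$ and $\delta(v)=Z$'' means that
\begin{equation}\label{eq:dual}
\E[FZ]=\E\langle DF,v\rangle\qquad\text{for all }F\in\mathbb D^{1,2}.
\end{equation}
For a bounded measurable process $Y$, put
$(K^*Y)(r)=\int_r^TY(u)\dot K(u,r)\,\dd u$. By Lemma~\ref{lem:upper},
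$K^*Y\in L^2(\Omega\times[0,T])$. As in \cite{AMN,BDM}, the divergence integral of $Y$ is
\[
\int_0^TY(u)\,\delta B_h(u)=\delta(K^*Y),
\]
provided that $K^*Y\in\Dom\delta$.

This integral also satisfies the duality relation for the derivative $D^{B_h}$ with
respect to $B_h$. Indeed, the Hilbert space $\mathcal H$ of $B_h$ is the completion of
the step functions under the norm $\|K^*\varphi\|_{L^2([0,T])}$. It contains the bounded
Borel functions, by Lemma~\ref{lem:upper} and dominated convergence. A smooth
cylindrical functional $F$ of $B_h$ satisfies $DF=K^*D^{B_h}F$, so that
$\langle DF,K^*Y\rangle=\langle D^{B_h}F,Y\rangle_{\mathcal H}$.

For $g\in L^2([0,T])$, define
\[
F_g=\exp\Bigl(\int_0^Tg\,\dd W-\frac12\langle g,g\rangle\Bigr),\qquad
m_g(u)=\int_0^uK(u,r)g(r)\,\dd r ,
\]
and let $\E^g[\,\cdot\,]=\E[F_g\,\cdot\,]$. By the Cameron--Martin formula, $B_h(u)$ is
normal with mean $m_g(u)$ and variance $R(u)$ under $\E^g$. By Lemma~\ref{lem:upper} and
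Fubini's theorem, $m_g$ is absolutely continuous, with
$m_g'(u)=\int_0^u\dot K(u,r)g(r)\,\dd r$, and
\begin{equation}\label{eq:adjoint}
\langle K^*Y,g\rangle=\int_0^TY(u)\,m_g'(u)\,\dd u .
\end{equation}
The following criterion is standard. We include its proof for completeness.

\begin{lemma}\label{lem:test}
Let $Y$ be a bounded measurable process and let $Z\in L^2(\Omega)$. If
\[
\E^g[Z]=\int_0^T\E^g[Y(u)]\,m_g'(u)\,\dd u\qquad\text{for all }g\in L^2([0,T]),
\]
then $\int_0^TY\,\delta B_h$ exists and equals $Z$.
\end{lemma}

\begin{proof}
Since $DF_g=F_g\,g$, the hypothesis and \eqref{eq:adjoint} give \eqref{eq:dual} for
$v=K^*Y$ and $F=F_g$. Both sides of \eqref{eq:dual} are continuous on
$\mathbb D^{1,2}$, and the $F_g$ span a dense subspace. Indeed, let
$G\in\mathbb D^{1,2}$, with symmetric chaos kernels $G_n$, be orthogonal in
$\mathbb D^{1,2}$ to every $F_{\tau g}$, $\tau\in\R$. Then
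$\sum_n(n+1)\tau^n\langle G_n,g^{\otimes n}\rangle=0$ for all $\tau$ and $g$, so every
$G_n$ vanishes.
\end{proof}

\section{Local time and Tanaka formula for $B_h$}

We first construct the local time, for an arbitrary Borel function $h$, and then use it
to prove the Tanaka formula.

\begin{definition}
A \emph{jointly continuous local time} of $B_h$ is a continuous random field $L(t,x)$ on
$[0,T]\times\R$, non-decreasing in $t$ and zero at $t=0$, such that, almost surely,
\begin{equation}\label{eq:occ}
\int_0^T\phi(u,B_h(u))\,\dd u=\int_\R\int_0^T\phi(u,x)\,L(\dd u,x)\,\dd x
\end{equation}
for all bounded Borel functions $\phi$. For a Borel set $I\subset[0,T]$, we write
$L(I,x)=\int_IL(\dd u,x)$.
\end{definition}

The main tool is the following inequality.

\begin{lemma}\label{lem:moment}
Let $f$ be a bounded progressively measurable process on $[s,t]$. Suppose that there are
constants $\alpha$ and $\gamma$ such that, for each $r\in[s,t]$, almost surely,
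\[
\E_r\int_r^t|f_u|\,\dd u\le\alpha,\qquad
\Bigl|\E_r\int_r^tf_u\,\dd u\Bigr|\le\gamma .
\]
Then $\|\int_s^tf_u\,\dd u\|_n\le C_n\sqrt{\alpha\gamma}$ for every even $n\ge2$, where
$C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
We may assume that $\gamma\le\alpha$. Put $A_r=\int_s^rf_u\,\dd u$ and
$V_r=\int_s^r|f_u|\,\dd u$. For $k\ge2$ we have
$A_t^k=k\int_s^t(A_t-A_r)\,\dd(A_r^{k-1})$, and so
\begin{equation}\label{eq:ibp}
\E[A_t^k]=k(k-1)\int_s^t\E\bigl[A_r^{k-2}f_r\,\E_r(A_t-A_r)\bigr]\,\dd r .
\end{equation}
Applied to $|f|$, this gives $\E[V_t^k]\le k\alpha\,\E[V_t^{k-1}]$. Since
$\E[V_t]\le\alpha$, we obtain Khas'minskii's bound \cite{Kh},
$\E[V_t^k]\le k!\,\alpha^k$. In particular, $\|V_t\|_k\le k\alpha$.

Now take $k=n$ in \eqref{eq:ibp}. From $A_r=\E_rA_t-\E_r(A_t-A_r)$ and Jensen's
inequality,
\[
A_r^{n-2}\le\E_r\bigl[(|A_t|+\gamma)^{n-2}\bigr].
\]
As $|f_r|$ is $\mathcal F_r$-measurable, \eqref{eq:ibp} and H\"older's inequality yield
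\[
\|A_t\|_n^n\le n^2\gamma\,\E\bigl[(|A_t|+\gamma)^{n-2}V_t\bigr]
\le n^3\alpha\gamma\,(\|A_t\|_n+\gamma)^{n-2}.
\]
Thus either $\|A_t\|_n\le\gamma\le\sqrt{\alpha\gamma}$, or
$\|A_t\|_n^2\le2^{n-2}n^3\alpha\gamma$.
\end{proof}

Let $p_\sigma$ be the centered normal density with standard deviation $\sigma$, and set
\[
L_\ve(t,x)=\int_0^tp_\ve(B_h(u)-x)\,\dd u,\qquad 0<\ve\le1 .
\]

\begin{proposition}\label{prop:approx}
For even $n\ge2$, $0\le s\le t\le T$, $x,y\in\R$ and $\ve,\ve'\in(0,1]$,
\begin{align}
\|L_\ve(t,x)-L_\ve(s,x)\|_n&\le C_n(t-s)^{1-H},\label{eq:time}\\
\|L_\ve(t,x)-L_{\ve'}(t,y)\|_n&\le
C_n\bigl(|x-y|+|\ve-\ve'|\bigr)^{(1-H)/(2H)}.\label{eq:space}
\end{align}
\end{proposition}

\begin{proof}
Let $r<u$. Given $\mathcal F_r$, the variable $B_h(u)$ is normal with mean
$M=\E_rB_h(u)$ and standard deviation $\sigma=\sigma(r,u)$. Hence
\begin{equation}\label{eq:cond}
\E_r\,p_\ve(B_h(u)-x)=(p_\sigma*p_\ve)(M-x)
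=\int_\R p_\sigma(M-x+\ve z)\,p_1(z)\,\dd z .
\end{equation}
Since $0\le p_\sigma\le\sigma^{-1}$, Lemma~\ref{lem:lower} bounds this by
$C(u-r)^{-H}$. So Lemma~\ref{lem:moment} applies to $f_u=p_\ve(B_h(u)-x)$ on $[s,t]$,
with $\alpha=\gamma=C(t-s)^{1-H}$. This proves \eqref{eq:time}.

Next, take $f_u=p_\ve(B_h(u)-x)-p_{\ve'}(B_h(u)-y)$ on $[0,t]$, and put
$\Delta=|x-y|+|\ve-\ve'|$. The preceding bound allows $\alpha=C$. Since
$|p_\sigma'|\le\sigma^{-2}$, formula \eqref{eq:cond} also gives
$|\E_rf_u|\le\min(\sigma^{-1},\Delta\sigma^{-2})$. By Lemma~\ref{lem:lower}, we may take
\[
\gamma=C\int_0^\infty\min(w^{-H},\Delta w^{-2H})\,\dd w
=C\Bigl(\frac1{1-H}+\frac1{2H-1}\Bigr)\Delta^{(1-H)/H},
\]
where the integral was split at $w=\Delta^{1/H}$. Lemma~\ref{lem:moment} now gives
\eqref{eq:space}.
\end{proof}

We use Kolmogorov's criterion in the following form (\cite{Ku}, Section~1.4). Let $X$ be
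a real random field indexed by a compact box of $\R^d$, and let
$\nu_1,\dots,\nu_d\in(0,1]$. Suppose that, for every even $n$, the norm
$\|X(z)-X(z')\|_n$ is at most a constant times $\sum_i|z_i-z_i'|^{\nu_i}$. Then $X$ has a
continuous modification. For any $\nu_i'\in(0,\nu_i)$, this modification satisfies
$|X(z)-X(z')|\le\eta\sum_i|z_i-z_i'|^{\nu_i'}$ for all $z$ and $z'$, with an almost
surely finite random variable $\eta$.

\begin{theorem}\label{th:local}
For every Borel function $h\colon[0,T]\to[a,b]$, the process $B_h$ has a jointly
continuous local time $L$, and $L_\ve(t,x)\to L(t,x)$ in $L^2(\Omega)$ for each $(t,x)$
as $\ve\to0$. Let $J\subset\R$ be compact, $0<\xi<(1-H)/(2H)$ and $0<\theta<1-H$. There
is an almost surely finite random variable $\eta$ such that, for all intervals
$I\subset[0,T]$:
\begin{itemize}
\item[\rm(i)] $|L(I,x)-L(I,y)|\le\eta\,|x-y|^{\xi}$ for all $x,y\in J$;
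\item[\rm(ii)] $\sup_{x\in J}L(I,x)\le\eta\,|I|^{\theta}$, where $|I|$ is the length
of $I$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:space}, $L_\ve(t,x)$ converges in every $L^n(\Omega)$ to a limit
$L_0(t,x)$, and Proposition~\ref{prop:approx} extends to $\ve,\ve'\in[0,1]$. Apply
Kolmogorov's criterion to the field $(t,x,\ve)\mapsto L_\ve(t,x)$ on the boxes
$[0,T]\times[-j,j]\times[0,1]$, $j\ge1$. For $\ve>0$ the field is already continuous, so
there it is indistinguishable from its continuous modification. Hence, almost surely,
$L_\ve$ converges locally uniformly to a continuous version $L$ of $L_0$, and $L$
satisfies (i) and (ii). Like $L_\ve$, the limit is non-decreasing in $t$ and vanishes at
$t=0$.

For continuous $\psi$ with compact support, let $\ve\to0$ in
\[
\int_0^t(\psi*p_\ve)(B_h(u))\,\dd u=\int_\R\psi(x)L_\ve(t,x)\,\dd x .
\]
This gives \eqref{eq:occ} for all functions $\phi(u,x)=1_{[0,t]}(u)\psi(x)$ at once.
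These functions determine a measure on $[0,T]\times\R$, so \eqref{eq:occ} holds in
general.
\end{proof}

We come to the Tanaka formula. When $h$ is Lipschitz, $R'$ is bounded by
Lemma~\ref{lem:upper}, and we may define
\[
\widehat L([s,t],x)=\int_s^tR'(u)\,L(\dd u,x).
\]

\begin{theorem}\label{th:tanaka}
Let $h$ be Lipschitz, for instance continuously differentiable. For all $x\in\R$ and
$0\le s\le t\le T$, the divergence integral below exists in $L^2(\Omega)$ and, almost
surely,
\begin{equation}\label{eq:tanaka}
|B_h(t)-x|-|B_h(s)-x|
=\int_s^t\sign(B_h(u)-x)\,\delta B_h(u)+\widehat L([s,t],x).
\end{equation}
If $R$ is increasing (resp., decreasing) on $[s,t]$, then $\widehat L([s,t],\cdot)$
(resp., $-\widehat L([s,t],\cdot)$) is non-negative and is the occupation density of
$B_h$ on $[s,t]$ with respect to the measure $|\dd R|$.
\end{theorem}

\begin{remark}
(a) Theorems~\ref{th:local} and~\ref{th:tanaka} contain Theorems~16 and~12 of
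\cite{BDM}, respectively. Besides the weaker assumptions on $h$, the length of $I$ is
unrestricted in Theorem~\ref{th:local}.

(b) The proof below takes no limit inside the divergence integral. This saves a step:
$\delta$ is unbounded, so the convergence of smoothed integrands would not by itself
imply the convergence of their integrals.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:tanaka}]
Put $Z=|B_h(t)-x|-|B_h(s)-x|-\widehat L([s,t],x)$. Since
$|\widehat L([s,t],x)|\le CL(T,x)$, we have $Z\in L^2(\Omega)$. Fix $g\in L^2([0,T])$,
write $m=m_g$, and let
\[
\rho(u)=p_{\sqrt{R(u)}}\,(m(u)-x)
\]
be the density of $B_h(u)$ at $x$ under $\E^g$. By Lemma~\ref{lem:lower},
$\rho(u)\le Cu^{-H}$.

We first compute the mean of the local time. Since $F_g\in L^2(\Omega)$,
Theorem~\ref{th:local} and dominated convergence (with the bound $Cu^{-H}$) give, for
every $r\in[0,T]$,
\[
\E^g[L(r,x)]=\lim_{\ve\to0}\int_0^rp_{\sqrt{R(u)+\ve^2}}\,(m(u)-x)\,\dd u
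=\int_0^r\rho(u)\,\dd u .
\]
Thus the finite measure $I\mapsto\E^g[L(I,x)]$ has density $\rho$, and
\begin{equation}\label{eq:meanL}
\E^g\bigl[\widehat L([s,t],x)\bigr]=\int_s^tR'(u)\rho(u)\,\dd u .
\end{equation}

Next, let $N$ be a standard normal variable with distribution function $\Phi$. The
function
\[
\Psi(y,v)=\E|y+\sqrt vN|=y\bigl(2\Phi(y/\sqrt v)-1\bigr)+2v\,p_{\sqrt v}(y)
\]
extends continuously to $v=0$ and is smooth for $v>0$, with
\[
\partial_y\Psi=\E\sign(y+\sqrt vN),\qquad\partial_v\Psi=p_{\sqrt v}(y).
\]
So $u\mapsto\E^g|B_h(u)-x|=\Psi(m(u)-x,R(u))$ is continuous on $[0,T]$ and locally
absolutely continuous on $(0,T]$. By the chain rule, for almost every $u$,
\[
\frac{\dd}{\dd u}\,\E^g|B_h(u)-x|
=\E^g[\sign(B_h(u)-x)]\,m'(u)+R'(u)\rho(u).
\]
The right-hand side is integrable on $[0,T]$. Integrating over $[s,t]$ and subtracting
\eqref{eq:meanL}, we obtain
\[
\E^g[Z]=\int_s^t\E^g[\sign(B_h(u)-x)]\,m'(u)\,\dd u .
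\]
Lemma~\ref{lem:test}, with $Y(u)=1_{[s,t]}(u)\sign(B_h(u)-x)$, shows that the divergence
integral exists and that \eqref{eq:tanaka} holds.

Finally, \eqref{eq:occ} with $\phi(u,y)=1_{[s,t]}(u)R'(u)\psi(y)$ gives
\[
\int_s^t\psi(B_h(u))\,\dd R(u)=\int_\R\psi(y)\,\widehat L([s,t],y)\,\dd y
\]
for all bounded Borel functions $\psi$. If $R$ is monotone on $[s,t]$, then $R'$ does not
change sign there, and the last assertion follows.
\end{proof}

\end{document}
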